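# A short proof of the flash–rainbow theorem, with a linear threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(l,k)$ be the largest $n$ for which the edges of the complete graph on $\{1,\dots,n\}$ can be coloured with no monotone monochromatic path of length $l$ and no monotone rainbow path of length $k$. Lefmann, Rödl and Thomas conjectured that $f(l,k)=l^{k-1}$. Girão, Illingworth, Michel, Savery and Scott proved this for $l\ge k^3(\log k)^{1+o(1)}$. We give a self-contained proof of about one page, valid for all $l\ge 4k^2$. A short refinement extends the range to $l\ge 8k$. The same counting argument also gives a short proof of their general bound $f(l,k)\le k(\log k)^{1+o(1)}l^{k-1}$.

## 1. Introduction

Colour the edges of the complete graph on $[n]=\{1,\dots,n\}$ with any number of colours, and direct each edge from its smaller end to its larger end. All paths are directed, and the length of a path is its number of edges. An *$l$-flash* is a monochromatic path of length $l$. A *$k$-rainbow* is a path of length $k$ whose edges have distinct colours. Let $f(l,k)$ be the largest $n$ admitting a colouring with neither.

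Order $[l]^{k-1}$ lexicographically and colour each pair by the first coordinate in which its members differ. This uses only $k-1$ colours, and coordinate $i$ increases along every edge of colour $i$. Hence
$$f(l,k)\ge l^{k-1}.$$

### Previous results

The construction is due to Lefmann, Rödl and Thomas [3], who conjectured that equality always holds. They proved it for $l\le 2$, for $k\le 4$, and for $l\ge(3k)^{2k}$. Jiang and Mubayi [2] proved that $f(l,k)\le(1+1/\sqrt l)^{k-4}\,l^{k-1}$ for $k\ge4$. We quote these results as stated in [1], and use none of them.

To our knowledge, the best previous threshold, and the only previous proof of a polynomial threshold, is due to Girão, Illingworth, Michel, Savery and Scott.

**Theorem A** ([1, Theorem 1.3]). *For every $\varepsilon>0$ there is $C_\varepsilon$ such that $f(l,k)=l^{k-1}$ whenever $l\ge C_\varepsilon k^3(\log k)^{1+\varepsilon}$.*

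### What is new

Our main contribution is a short proof of the following theorem, given in full in Section 2.

**Theorem 1.** *If $l\ge4k^2$, then $f(l,k)=l^{k-1}$.*

This contains Theorem A: the case $k=1$ is trivial, and for $k\ge2$ one can take $C_\varepsilon=2/(\log 2)^{1+\varepsilon}$. In Section 3 we sharpen the last step of the proof to obtain a linear threshold.

**Theorem 2.** *If $l\ge8k$, then $f(l,k)=l^{k-1}$.*

Section 4 reproves the other headline result of [1], the general upper bound, including its version for tournaments. That section is not needed for Theorems 1 and 2. We do not settle the conjecture for $l<8k$.

### Comparison with the earlier proof

The proof of Theorem A in [1] has four stages:

1. A weighted probabilistic argument gives a preliminary upper bound.
2. Two coupled recursions, involving an auxiliary extremal function for "robust" vertices, improve this bound.
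3. These estimates produce a "strongly robust" vertex, which restricts the colours of 2-flashes.
4. A second probabilistic argument reduces the problem to the theorem $f(2,k)=2^{k-1}$ of [3].

Our proof of Theorem 1 is a single induction on $k$. It uses no preliminary bound, auxiliary function, robust vertices or probability, and it does not need the case $l=2$. There are two new ideas. The first is to treat a whole $(k-1)$-rainbow as a single edge (Step 1), which replaces the reduction to $l=2$. The second is a double count of edges (Step 3), which replaces the search for robust vertices.

Some elementary ingredients are shared with [1], which builds on [3]. These are the standard Gallai–Roy labelling by longest paths, the arguments behind (F2) and (F3) below, and the use of a monochromatic out-neighbourhood to find a set spanning only $k-1$ colours. The way rainbows are extended in Step 2 is similar to [1, Lemmas 3.3 and 3.4].

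## 2. Proof of Theorem 1

Write $c(uv)$ for the colour of the edge $uv$. A path *avoids* a colour if none of its edges has that colour. A *$C$-rainbow* is a rainbow whose set of colours is exactly $C$.

**Levels.** Suppose a set $F$ of edges contains no path of length $l$. Label each vertex by the length of the longest path in $F$ ending there. Labels strictly increase along edges of $F$, so the vertices split into $l$ classes, none containing an edge of $F$. When $F$ is the set of edges of colour $a$, we call these classes the *$a$-levels*.

We fix $l$ and prove $f(l,k)\le l^{k-1}$ by induction on $k$. Clearly $f(l,1)=1$. Also $f(l,2)\le l$, because the path $1,2,\dots,n$ is monochromatic if there is no 2-rainbow.

Let $k\ge3$ and put $m=l^{k-2}$. Suppose for a contradiction that a colouring on $n>lm$ vertices has no $l$-flash and no $k$-rainbow. Call a set of exactly $k-1$ colours a *palette*. We use three facts.

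**(F1)** *Every set of more than $m$ vertices contains a $(k-1)$-rainbow.* This is the induction hypothesis.

**(F2)** *For each colour $a$, every set of more than $m$ vertices contains a $(k-2)$-rainbow avoiding $a$.* Indeed, more than $l^{k-3}$ of the vertices lie in one $a$-level, and the induction hypothesis applies to them.

**(F3)** *Let $C$ be a palette. If a $C$-rainbow ends at $v$, then all edges leaving $v$ have colours in $C$. If a $C$-rainbow starts at $v$, then all edges entering $v$ have colours in $C$.* Otherwise the rainbow would extend to a $k$-rainbow.

**Step 1.** *For each colour $a$, there are two $(k-1)$-rainbows avoiding $a$ such that the second starts where the first ends.*

Call an edge $uv$ a *jump* if some $(k-1)$-rainbow avoiding $a$ runs from $u$ to $v$. Let $F$ consist of the jumps and the edges of colour $a$. By (F1), every set of more than $m$ vertices contains an edge of $F$. Since $n>lm$, the vertices cannot be split into $l$ classes containing no edge of $F$. So $F$ contains a path of length $l$.

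This path is not an $l$-flash, so one of its edges is a jump. As $l\ge2$, this jump has a neighbouring edge on the path. The neighbour cannot have colour $a$, since that would give a $k$-rainbow. So it is also a jump, as required.

**Step 2.** *If all edges inside a set $U$ have colours in a palette $C$, then $|U|\le2km+1$.*

Apply Step 1 to some $a\in C$, and let $v$ be the vertex where the two rainbows meet. Each rainbow has $k-1$ colours and avoids $a$, so each uses a colour outside $C$. In particular, there is an edge $xy$ with $y\le v$ and $c(xy)\notin C$. Sort the vertices $w\in U$ with $w>v$ according to $c(yw)$.

* For each $b\in C$, at most $m$ of them have $c(yw)=b$. Otherwise, by (F2), they contain a $(C\setminus\{b\})$-rainbow, and putting $x,y$ in front of it gives a $k$-rainbow.
* At most $m$ of them have $c(yw)\notin C$. Otherwise, by (F1), they contain a $C$-rainbow, and putting $y$ in front of it gives a $k$-rainbow.

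So at most $km$ vertices of $U$ come after $v$. Symmetrically, using the second rainbow, at most $km$ come before $v$.

**Step 3.** *A double count.*

Let $W$ be the set of vertices at which some $(k-1)$-rainbow starts and some $(k-1)$-rainbow ends. By (F1), each of these two conditions fails for at most $m$ vertices, so $|W|\ge n-2m$. By (F3), each vertex of $W$ has at most $k-1$ incoming colours and at most $k-1$ outgoing colours.

Call an edge *good* if it is the last edge of a $(k-1)$-rainbow, and *bad* otherwise. Fix a colour $a$.

* At most $m$ bad edges of colour $a$ enter any vertex. Indeed, their tails contain no $(k-2)$-rainbow avoiding $a$, so (F2) applies.
* At most $2km+1$ good edges of colour $a$ leave any vertex. Indeed, if one of them is the last edge of a $C$-rainbow, with $C$ a palette, then all of them are. By (F3), all edges between their heads have colours in $C$, so Step 2 applies.

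Count the bad edges inside $W$ at their heads and the good edges at their tails. This gives
$$\binom{|W|}{2}\le |W|\,(k-1)(m+2km+1)\le |W|\cdot2(k^2-1)m .$$
Hence
$$n\le 2m+1+4(k^2-1)m<4k^2m\le lm,$$
a contradiction. This proves Theorem 1, and with it Theorem A. ∎

## 3. Proof of Theorem 2

Run the same induction with $l\ge8k$. The assumption $l\ge4k^2$ was needed only in the final inequality, so everything before it remains valid. We improve the count of good edges.

First, *at most $m$ vertices are incident with fewer than $k-1$ colours.* To see this, we use the uniform version of the random choice in [1, Lemma 2.1]. For each colour $a$, choose one of the $l$ $a$-levels, uniformly and independently. Say that a vertex *survives* if it lies in the chosen level of every colour incident with it. Two vertices cannot both survive, since the edge between them would lie inside a level of its own colour. So the survival probabilities sum to at most $1$. A vertex incident with at most $k-2$ colours survives with probability at least $l^{-(k-2)}=1/m$, which proves the assertion.

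Delete these vertices from $W$ to obtain a set $W'$ with $|W'|\ge n-3m$.

Call an edge $vw$ *tight* if, for some palette $C$, there are $C$-rainbows starting at $v$, starting at $w$, and ending at $w$.

* *At most $2km+1$ tight edges, of all colours together, enter any $w\in W'$.* By (F3), a palette $C$ witnessing that $vw$ is tight contains every colour incident with $w$. There are at least $k-1$ such colours, so $C$ is determined by $w$. The tails of the tight edges entering $w$ therefore all start $C$-rainbows for the same $C$. By (F3), all edges between these tails have colours in $C$, and Step 2 applies.

* *For each colour $a$, at most $m$ good, non-tight edges of colour $a$ leave any vertex $v$.* Suppose their set $X$ of heads has more than $m$ vertices. As in Step 3, there is a palette $C\ni a$ such that a $C$-rainbow ends at every vertex of $X$, and all edges inside $X$ have colours in $C$. By (F2), $X$ contains a $(C\setminus\{a\})$-rainbow, and putting $v$ in front of it gives a $C$-rainbow starting at $v$. By (F1), a $C$-rainbow starts at some $w\in X$. Then $vw$ is tight, a contradiction.

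Inside $W'$, count the bad edges and the tight edges at their heads, and all remaining edges at their tails:
$$\binom{|W'|}{2}\le|W'|\,\big((k-1)m+(2km+1)+(k-1)m\big).$$
Thus $|W'|\le(8k-4)m+3$. Since $m\ge l\ge3$, we obtain
$$n\le(8k-1)m+3\le8km\le lm,$$
a contradiction. ∎

## 4. The general upper bound

Following [1], define flashes and rainbows in an arbitrary tournament using directed walks in place of paths. Let $t(l,k)$ be the largest order of an edge-coloured tournament with no $l$-flash and no $k$-rainbow. Then $f(l,k)\le t(l,k)$. The double count of Step 3, applied to shorter rainbows, gives the following.

**Theorem B** ([1, Theorems 1.5 and 1.9]). *For every $\varepsilon>0$ there is $D_\varepsilon$ such that, for all $l\ge1$ and $k\ge2$,*
$$f(l,k)\le t(l,k)\le D_\varepsilon\, k(\log k)^{1+\varepsilon}\,l^{k-1}.$$

**Proof.** The case $l=1$ is trivial, so fix $l\ge2$. Write $t(j)=t(l,j)$, with $t(0)=0$ and $t(1)=1$, and put
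$$\lambda(k)=\max_{1\le j\le k}\frac{t(j)}{l^{j-1}}\ge1 .$$
Levels are defined as before, using walks. Splitting a set according to the levels of $r$ colours shows:

$(*)$ In a tournament with no $l$-flash, a set containing no $j$-rainbow that avoids $r$ given colours has at most $l^r\,t(j)$ vertices.

We claim that, for $1\le s<k$,
$$\frac{t(k)}{l^{k-1}}\le8k\mu,\qquad\text{where }\ \mu=\lambda(s)+l^{-s}\lambda(k-1).\tag{1}$$

Take a coloured tournament on $n$ vertices with no $l$-flash and no $k$-rainbow. We first split it into parts with few colours at each vertex.

For $1\le p\le k$, let $V_p$ be the set of vertices $v$ for which the longest rainbow ending at $v$ has length $p-1$. Fix one such rainbow for each $v$. An edge $vw$ inside $V_p$ must repeat a colour of this rainbow, or a longer rainbow would end at $w$. So each vertex has at most $k-1$ outgoing colours inside $V_p$.

For $1\le q\le p$, let $V_{p,q}$ be the set of $v\in V_p$ for which the longest rainbow inside $V_p$ starting at $v$ has length $q-1$. These sets partition $V_p$. By the symmetric argument, each vertex has at most $k-1$ incoming colours inside $V_{p,q}$. Also, $V_{p,q}$ contains no $q$-rainbow.

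We show that $W=V_{p,q}$ satisfies $|W|\le2k\mu\, l^{q-1}$. If $q\le s$, then $|W|\le t(q)\le\lambda(s)l^{q-1}$, which suffices. Otherwise put $r=q-s$. Call an edge inside $W$ good if it is the last edge of an $r$-rainbow in $W$, and bad otherwise. Fix a colour $a$.

* The tails of the bad edges of colour $a$ entering a given vertex contain no $(r-1)$-rainbow avoiding $a$. By $(*)$, there are at most $l\,t(r-1)\le l^{-s}\lambda(k-1)\,l^{q-1}$ of them.
* The heads of the good edges of colour $a$ leaving a given vertex all end $C$-rainbows in $W$, for a single set $C$ of $r$ colours. So they contain no $s$-rainbow avoiding $C$. By $(*)$, there are at most $l^r\,t(s)\le\lambda(s)\,l^{q-1}$ of them.

Counting edges as in Step 3 gives $|W|\le1+2(k-1)\mu\, l^{q-1}\le2k\mu\, l^{q-1}$. Summing over $p$ and $q$,
$$n\le2k\mu\sum_{q=1}^k(k-q+1)\,l^{q-1}\le2k\mu\, l^{k-1}\sum_{d\ge0}(d+1)2^{-d}=8k\mu\, l^{k-1}.$$
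This proves (1).

Taking $s=k-1$ in (1) gives $\lambda(k)\le12k\,\lambda(k-1)$. Hence $\lambda(k)\le12^k k!$, a finite bound independent of $l$.

Now let $g(k)=k(\log(2k))^{1+\varepsilon}$ and take $s=\lceil\log_2(16k)\rceil$. Since $g(s)=O\big(\log k\,(\log\log k)^{1+\varepsilon}\big)$, there is $k_0=k_0(\varepsilon)$ such that $s<k$ and $16k\,g(s)\le g(k)$ for all $k\ge k_0$. Choose $D$, depending only on $\varepsilon$, such that $\lambda(k)\le Dg(k)$ for all $k<k_0$. For $k\ge k_0$, induction and (1) give
$$\frac{t(k)}{l^{k-1}}\le8kD\,g(s)+\tfrac12D\,g(k-1)\le D\,g(k).$$
As $g$ is increasing, $\lambda(k)\le Dg(k)$ for all $k$. Finally, $\log(2k)\le2\log k$ for $k\ge2$, so we may take $D_\varepsilon=2^{1+\varepsilon}D$. ∎
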